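\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ac}{\alpha_\gamma}
\newcommand{\ad}{\alpha_\delta}
\newcommand{\ec}{\epsilon_\gamma}
\newcommand{\ed}{\epsilon_\delta}

\begin{document}
\title{\bf Optimal Placement of Energy Storage Away from Generator Buses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the placement of a fixed budget of storage in a DC power network with deterministic demand and convex nondecreasing generation costs. Thrampoulidis, Bose and Hassibi showed that generator buses with a single line never need storage. We determine exactly how far this extends. A set of buses can be left without storage, for all values of the parameters, if and only if each of them lies in a tree of generator buses that is joined to the rest of the network by one line. For other sets, we ask by what factor the budget must grow to make up for their exclusion. When all generator buses are excluded, the optimal factor is infinite if a generator lies on a cycle, and otherwise equals the largest number of lines leaving a connected group of generators. This holds for every storage technology and all susceptances. We also find the optimal factor for an arbitrary set of generator buses when the network is radial or the storage is ideal. In the remaining cases, we determine its worst value over technologies and susceptances to within an additive one.
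\end{abstract}

\section{Introduction}

\subsection{Motivation}
Storage lowers the cost of generation by moving energy from cheap hours to expensive ones. Its location matters, because line limits restrict when a device can be filled and whom it can serve. Demands and costs change over the life of a device, so siting rules that depend only on the graph of the network are especially useful. This leads to two questions. (a) Which buses can be struck from the list of candidate sites at no loss, whatever the data? (b) If other buses are struck as well, how much extra storage makes up for it?

\subsection{Prior work}
The closest result is due to Thrampoulidis, Bose and Hassibi \cite[Theorem 1]{TBH}, whose model we use. They prove that forbidding storage at generator buses of degree one changes neither feasibility nor the optimal cost. They give a three-bus counterexample with a generator of degree two. For a star with a central generator, they recover the conclusion under restrictions on the budget, or on the demands and line limits; see also \cite{TBHcdc}. They leave generators with several lines in general networks open.

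Later structural results take other directions. Tang and Low \cite{TangLow} minimize losses in a radial network whose loads have a common shape, and show that storage belongs near the leaves. Qin, Yang and Rajagopal \cite{QYR} give conditions under which the value of a placement is submodular. Bose and Bitar \cite{BoseBitar} express the marginal value of storage at a bus through the variation of its nodal price. Sun, Wei and Yi \cite{SWY} place a single battery of unlimited capacity under spatially uniform linear costs. To our knowledge, none of these works enlarges the class of buses in \cite{TBH}, or gives a sharp bound on the loss from excluding other generator buses.

\subsection{Our Contribution}
Theorem \ref{thm:zero} answers question (a): \emph{the buses that never need storage are exactly those in pendant trees of generators}. Excluding any other bus can force the budget to grow by a factor arbitrarily close to two, or more. Theorems \ref{thm:factor} and \ref{thm:worst} address question (b). They cover generators with any number of lines, lossy and ramp-limited storage, and arbitrary demands.

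The main tool is a replacement lemma. All the storage in a tree of generators can be removed if a copy of it is installed at the far end of each line leaving the tree. We prove this by duality. The link between the value of storage and the variation of prices appears in \cite{BoseBitar}. Our comparison principle for prices is in the spirit of monotonicity results for submodular and total variation minimization \cite{Topkis,ChambolleDarbon}, and it uses the same convexity exchange as \cite[Lemma 1]{TBH}. We prove the versions that we need.

One case is not settled exactly. When several meshed subnetworks without load hang from one group of excluded buses, and storage is not ideal, our bounds on the worst-case factor differ by one.

Section \ref{sec:model} gives the model. Section \ref{sec:main} states the results and proves the first two. Section \ref{sec:disc} draws consequences and Section \ref{sec:concl} concludes. Theorem \ref{thm:worst} is proved in the Appendix.

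\section{Problem formulation}\label{sec:model}

The network is a connected simple graph $\G$ on $n$ buses. These are split into nonempty sets $\mathcal N_G$ of generator buses and $\mathcal N_D$ of load buses. A junction that will never carry demand may be treated as a generator of zero capacity. Time runs over $t=1,\dots,T$, and $[x]^+:=\max\{x,0\}$.
\begin{itemize}
\item A load bus has demand $d_k(t)\ge0$ and no generation. A generator bus has no demand, a convex nondecreasing cost $c_k:\R^+\to\R^+$, and output
\begin{equation}\label{eq:gen}
0\le g_k(t)\le\overline g_k .
\end{equation}
\item A line $kl$ has susceptance $B_{kl}>0$ and limit $f_{kl}\ge0$. Its flow satisfies
\begin{equation}\label{eq:flow}
p_{kl}(t)=B_{kl}\,[\theta_k(t)-\theta_l(t)],\qquad |p_{kl}(t)|\le f_{kl}.
\end{equation}
\item The storage at bus $k$ has capacity $b_k\ge0$, level $s_k$, charging power $\gamma_k$ and discharging power $\delta_k$, with
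\begin{equation}\label{eq:stor}
\begin{gathered}
s_k(t)=s_k(t-1)+\ac\gamma_k(t)-\delta_k(t)/\ad,\qquad s_k(0)=s_k(T)=0,\\
0\le s_k(t)\le b_k,\qquad 0\le\gamma_k(t)\le\ec b_k,\qquad 0\le\delta_k(t)\le\ed b_k .
\end{gathered}
\end{equation}
The \emph{technology} consists of the constants $\ac,\ad\in(0,1]$, $\ec\in(0,1/\ac]$ and $\ed\in(0,\ad]$. It is \emph{lossless} if $\alpha:=\ac\ad=1$, and \emph{ideal} if all four constants equal one.
\item With net charging $r_k:=\gamma_k-\delta_k$, power balances at each bus:
\begin{equation}\label{eq:bal}
g_k(t)-d_k(t)-r_k(t)=\sum_{l\sim k}p_{kl}(t).
\end{equation}
\end{itemize}
From \eqref{eq:stor} we have
\begin{equation}\label{eq:energy}
s_k(t)-s_k(t-1)\le\min\{\ac r_k(t),\ r_k(t)/\ad\}.
\end{equation}

\noindent\textbf{Storage placement problem $P(h)$:} minimize $\sum_{k,t}c_k(g_k(t))$ subject to \eqref{eq:gen}--\eqref{eq:bal} and $\sum_k b_k\le h$.

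\noindent\textbf{Restricted problem $\Pi^\K(h)$:} the same, with $b_k=0$ for all $k$ in a nonempty set $\K\subseteq\mathcal N_G$.

Denote the optimal costs by $p_*(h)$ and $\pi_*^\K(h)$, with value $+\infty$ for an infeasible problem. For given susceptances and technology, the \emph{budget factor} $\kappa(\K)$ is the infimum of all $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
\pi_*^\K(\kappa h)\le p_*(h)
\end{equation}
for all horizons, demands, costs, generation capacities, line limits and budgets $h$. It is $\infty$ if there is no such $\kappa$. Let $\kappa^*(\K)$ be the supremum of $\kappa(\K)$ over susceptances and technologies.

Allowing zero line limits and generation capacities does not affect these factors. Indeed, suppose \eqref{eq:kappa} holds whenever they are all positive. Add $\sigma>0$ to each and let $\sigma\downarrow0$. The feasible sets are compact once a reference angle is fixed, so \eqref{eq:kappa} holds in general. We therefore assume positive line limits in upper bounds and use zeros freely in examples.

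We need some graph notation. A \emph{bridge} is a line on no cycle. A \emph{pendant generator tree} is a set of generator buses that induces a tree and is joined to the rest of $\G$ by exactly one line. A \emph{cluster} is a connected component of the subgraph induced by $\K$. A \emph{branch} of a set $C$ of buses is a connected component of $\G-C$. A branch is
\begin{itemize}
\item a \emph{loaded branch} if it contains a load bus;
\item a \emph{loop branch} if it contains a cycle but no load bus;
\item a \emph{tree branch} otherwise.
\end{itemize}
Let $\ell(C)\ge1$ and $\nu(C)$ count the loaded branches and the loop branches of $C$. With maxima taken over clusters, define
\begin{align*}
\ell(\K)&:=\begin{cases}\infty&\text{if some $k\in\K$ has two lines into one loaded branch of $\{k\}$,}\\ \max_C\ell(C)&\text{otherwise,}\end{cases}\\
m(\K)&:=\begin{cases}\infty&\text{if some $k\in\K$ lies on a cycle,}\\ \max_C\,(\ell(C)+\nu(C))&\text{otherwise.}\end{cases}
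\end{align*}
When $\K$ is connected, $\ell(\K)$ always refers to this last definition.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:zero}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\pi_*^\K(h)=p_*(h)$ for all values of all parameters, including the susceptances and the technology.
\item Every bus of $\K$ lies in a pendant generator tree.
\item $\kappa^*(\K)<2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:factor}
Fix any susceptances and any technology.
\begin{enumerate}[(a)]
\item $\ell(\K)\le\kappa(\K)\le m(\K)$. If $m(\K)$ is finite, then \eqref{eq:kappa} holds with $\kappa=m(\K)$.
\item If storage is ideal, then $\kappa(\K)=\ell(\K)$. If this is finite, then \eqref{eq:kappa} holds with $\kappa=\ell(\K)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:worst}
If $m(\K)=\infty$, then $\kappa^*(\K)=\infty$. Otherwise
\[
m(\K)-1\le\kappa^*(\K)\le m(\K),
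\]
and $\kappa^*(\K)\ge\ell(C)+\min\{\nu(C),1\}$ for every cluster $C$.
\end{theorem}

We make three remarks. (a) The theorem of \cite{TBH} is the implication (ii)$\Rightarrow$(i) for trees with one bus. (b) The bounds in Theorem \ref{thm:factor}(a) coincide when $\G$ is a tree. They also coincide on every graph when $\K=\mathcal N_G$. In that case every branch of a cluster is loaded, and Lemma \ref{lem:graph} below shows that $\ell(\K)=\infty$ whenever a generator lies on a cycle. (c) Theorem \ref{thm:worst} gives $\kappa^*(\K)=m(\K)$ whenever the maximum defining $m(\K)$ is attained by a cluster with at most one loop branch.

The intuition is as follows. A device is worth what it can earn by trading at the price of its bus. Generators behave in the same way at all times, so prices inside a group of generators move only when some price on its boundary moves. Without loop flows, they move no further than the boundary prices do. A device inside thus earns no more than one device at each boundary bus would earn together. If the boundary prices move at different times, it can earn all of that.

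\subsection{The replacement lemma}

\begin{lemma}\label{lem:replace}
Let $D\subseteq\mathcal N_G$ induce a connected subgraph whose lines are bridges of $\G$. Let $\mu\ge1$ bridges, called exits, join $D$ to buses $j_1,\dots,j_\mu\notin D$. Assume one of the following:
\begin{enumerate}[(I)]
\item no other line leaves $D$;
\item storage is ideal, and every other line leaving $D$ enters a branch of $D$ without load buses.
\end{enumerate}
Take a point satisfying \eqref{eq:gen}--\eqref{eq:bal} and put $\beta:=\sum_{k\in D}b_k$. Then there is another such point, of no greater cost, in which the capacities on $D$ are zero, each $b_{j_e}$ is increased by $\beta$, and all other capacities are unchanged.
\end{lemma}

We first set up notation. Replace each $c_k$ by its piecewise linear interpolant at $0$, $\overline g_k$ and the given values $g_k(t)$. The interpolant is convex, nondecreasing and at least $c_k$ on $[0,\overline g_k]$, and the cost of the given point is unchanged. So it suffices to treat piecewise linear costs.

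Let $\mathcal S\subset\R^T$ be the polytope of net charging profiles of a device of capacity one. A device of capacity $b$ has the profiles $b\mathcal S$, and devices at one bus can be merged by adding their variables. For a price profile $\lambda\in\R^T$, put $V(\lambda):=\max_{r\in\mathcal S}(-\lambda\cdot r)$. Attach the multiplier $\ad w(t)$ to the level equation in \eqref{eq:stor}. Linear programming duality gives
\begin{equation}\label{eq:V}
V(\lambda)=\min_{w\in\R^T}\Big\{\ad\sum_{t<T}[w(t+1)-w(t)]^+ +\ed\sum_t[\lambda(t)-w(t)]^+ +\ec\sum_t[\alpha w(t)-\lambda(t)]^+\Big\}.
\end{equation}
For ideal storage the levels $s(1),\dots,s(T-1)$ range freely over $[0,1]$, so
\begin{equation}\label{eq:Videal}
V(\lambda)=\sum_{t<T}[\lambda(t+1)-\lambda(t)]^+ .
\end{equation}

Since the lines inside $D$ are bridges, each branch of $D$ is attached to a single bus of $D$. For $k\in D$, let $H_k$ consist of $k$ and the branches attached to $k$ by lines other than exits. In case (I), $H_k=\{k\}$. An \emph{operation} of $H_k$ is a choice of its variables that satisfies \eqref{eq:gen}--\eqref{eq:bal}, with no storage at $k$ and the given capacities elsewhere, except that the balance at $k$ is dropped. Its \emph{export} is $y_k:=g_k-\sum_{j\in H_k,\,j\sim k}p_{kj}$. With $\theta_k=0$, the operations form a polytope containing the idle one. Define the convex piecewise linear function
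\[
\Gamma_k(\lambda):=\max\{\lambda\cdot y_k-(\text{cost in }H_k)\},
\]
where the maximum is over operations. Let $\mathcal E$ consist of the exits and the lines inside $D$. For prices $\lambda=(\lambda_k)_{k\in D}$ and $u=(u_1,\dots,u_\mu)$, each in $\R^T$, write $\lambda_{j_e}:=u_e$ and set
\[
E(\lambda,u):=\sum_{k\in D}\Gamma_k(\lambda_k)+\sum_{kj\in\mathcal E}f_{kj}\|\lambda_k-\lambda_j\|_1 .
\]
Each $\Gamma_k$ is bounded below and the limits are positive. Hence the minimizers of $E(\cdot,u)$ form a nonempty compact set.

\begin{lemma}\label{lem:price}
For every $u$, some minimizer $\lambda$ of $E(\cdot,u)$ satisfies $V(\lambda_k)\le\sum_eV(u_e)$ for all $k\in D$.
\end{lemma}

\begin{IEEEproof}
We use an elementary fact. If $\tau>0$ and $\tau\Delta>\Delta'$, then $\Delta>0$ or $\Delta'<0$, and so
\begin{equation}\label{eq:abs}
|\Delta-\sigma|+|\Delta'+\sigma|\le|\Delta|+|\Delta'|\quad\text{for all small }\sigma>0 .
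\end{equation}

\emph{Case (I).} Here $\Gamma_k(\lambda_k)=\sum_t\phi_k(\lambda_k(t))$, where $\phi_k(x):=\max_{0\le g\le\overline g_k}(xg-c_k(g))$. The function $\phi_k$ is convex and nondecreasing. It is constant on $(-\infty,0]$, because $c_k$ is nondecreasing. Thus $E(\lambda,u)=\sum_tE_0(\lambda(t),u(t))$ for a single function $E_0$ on $\R^D\times\R^\mu$. For $\xi\in\R^\mu$, let $\Phi(\xi)$ be a minimizer of $E_0(\cdot,\xi)$ with the largest sum of coordinates. We claim that for all $\xi,\xi'$, all $\tau\in(0,1]$ and all $k\in D$,
\begin{equation}\label{eq:compare}
\tau\Phi_k(\xi)-\Phi_k(\xi')\le\eta:=\max_e\,[\tau\xi_e-\xi'_e]^+ .
\end{equation}

Put $x=\Phi(\xi)$ and $x'=\Phi(\xi')$, extended by $x_{j_e}=\xi_e$ and $x'_{j_e}=\xi'_e$. Suppose $A:=\{k\in D:\tau x_k-x'_k>\eta\}$ is nonempty. On $A$, lower $x$ and raise $x'$ by a small $\sigma>0$. No term of $E_0(x,\xi)+E_0(x',\xi')$ increases, for the following reasons.
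\begin{itemize}
\item Let $k\in A$. If $x'_k\ge0$, then $x_k>x'_k$, and convexity gives $\phi_k(x_k-\sigma)+\phi_k(x'_k+\sigma)\le\phi_k(x_k)+\phi_k(x'_k)$. If $x'_k<0$, the same inequality holds because $\phi_k$ is nondecreasing and is constant near $x'_k$.
\item For a line from $k\in A$ to $j\notin A$, we have $\tau(x_k-x_j)>x'_k-x'_j$, so \eqref{eq:abs} applies. The other line terms do not change.
\end{itemize}
Both perturbed vectors are therefore still minimizers. This contradicts the choice of $x'$ and proves \eqref{eq:compare}.

Now let $w_e$ attain the minimum in \eqref{eq:V} for $u_e$. Set $\lambda(t):=\Phi(u(t))$, which minimizes $E(\cdot,u)$, and $\widehat w_k(t):=\Phi_k(w_1(t),\dots,w_\mu(t))$. Applying \eqref{eq:compare} twice with $\tau=1$ and once with $\tau=\alpha$ gives
\begin{align*}
[\widehat w_k(t+1)-\widehat w_k(t)]^+&\le\textstyle\sum_e[w_e(t+1)-w_e(t)]^+,\\
[\lambda_k(t)-\widehat w_k(t)]^+&\le\textstyle\sum_e[u_e(t)-w_e(t)]^+,\\
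[\alpha\widehat w_k(t)-\lambda_k(t)]^+&\le\textstyle\sum_e[\alpha w_e(t)-u_e(t)]^+ .
\end{align*}
Using $\widehat w_k$ in \eqref{eq:V} for $\lambda_k$ proves the lemma in this case.

\emph{Case (II).} Take an operation that attains $\Gamma_k(\lambda_k)$. Replace its generation, charging, discharging, flows and angles at times $t$ and $t+1$ by their averages over these two times. Each level at time $t$ becomes the mean of the levels at $t-1$ and $t+1$, and the other levels are unchanged. As $H_k$ has no demand, the result is again an operation. Its cost is no larger, and its revenue changes by
$-\frac12(\lambda_k(t+1)-\lambda_k(t))(y_k(t+1)-y_k(t))$.
Hence, if $\lambda_k(t+1)>\lambda_k(t)$, every optimal operation has $y_k(t+1)\ge y_k(t)$. Since $\Gamma_k$ is a maximum of finitely many affine functions, it then does not increase when $\lambda_k(t+1)$ is lowered and $\lambda_k(t)$ is raised by the same small amount.

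Let $\lambda$ be the minimizer of $E(\cdot,u)$ of least Euclidean norm. Fix $t<T$ and put
\[
\eta:=\max_e\,[u_e(t+1)-u_e(t)]^+,\qquad A:=\{k\in D:\lambda_k(t+1)-\lambda_k(t)>\eta\}.
\]
Suppose $A$ is nonempty. On $A$, lower $\lambda_k(t+1)$ and raise $\lambda_k(t)$ by a small $\sigma>0$. No $\Gamma_k$ increases. For a line from $k\in A$ to $j\notin A$, we have $\lambda_k(t+1)-\lambda_j(t+1)>\lambda_k(t)-\lambda_j(t)$, so its term does not increase, by \eqref{eq:abs}. We obtain a minimizer of smaller norm, a contradiction. Thus $A$ is empty for every $t$, and \eqref{eq:Videal} gives the result.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:replace}]
In the given point, let $x_e\in\R^T$ be the flow out of $D$ on exit $e$, and let $c_0$ be the total cost in the sets $H_k$. Consider the following linear program. Choose an operation of each $H_k$, with export $y'_k$, flows $p'$ on $\mathcal E$ within the line limits, and profiles $r'_e\in\beta\mathcal S$. Minimize the cost of the operations subject to
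\[
y'_k=\sum_{j:\,kj\in\mathcal E}p'_{kj}\quad(k\in D),\qquad x'_e=x_e+r'_e\quad(e=1,\dots,\mu),
\]
where $x'_e$ is the flow $p'$ out of $D$ on exit $e$. With multipliers $\lambda_k$ and $u_e$ for these equations, the dual function is
\[
\Psi(\lambda,u)=\sum_eu_e\cdot x_e-E(\lambda,u)-\beta\sum_eV(u_e).
\]
The given point provides an operation of each $H_k$ with $y_k=r_k+\sum_{j:\,kj\in\mathcal E}p_{kj}$. Therefore
\begin{align*}
E(\lambda,u)&\ge\sum_{k\in D}\lambda_k\cdot y_k-c_0+\sum_{kj\in\mathcal E}(\lambda_j-\lambda_k)\cdot p_{kj}
=\sum_{k\in D}\lambda_k\cdot r_k+\sum_eu_e\cdot x_e-c_0\\
&\ge-\sum_{k\in D}b_kV(\lambda_k)+\sum_eu_e\cdot x_e-c_0 .
\end{align*}
For fixed $u$, the prices of Lemma \ref{lem:price} maximize $\Psi(\cdot,u)$. At these prices,
\[
\Psi(\lambda,u)\le c_0+\sum_{k\in D}b_kV(\lambda_k)-\beta\sum_eV(u_e)\le c_0 .
\]
By strong duality, the linear program is feasible and has a solution of cost at most $c_0$.

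Use this solution on the sets $H_k$ and on $\mathcal E$. At each $j_e$, add a device of capacity $\beta$ with profile $r'_e$. It absorbs exactly the change in the exit flow, so all other generation, storage and flows can stay as they were. Finally, each line of $\mathcal E$ is a bridge. Its equation in \eqref{eq:flow} can thus be met by shifting all angles on one side of it, which affects no other flow.
\end{IEEEproof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:factor}}

\begin{lemma}\label{lem:graph}
Suppose $\ell(\K)<\infty$. Then each cycle contains at most one bus of $\K$. The lines inside a cluster are bridges, each branch of a cluster is attached to just one of its buses, and each loaded branch is attached by a single line.
\end{lemma}
\begin{IEEEproof}
Suppose a cycle contains two buses of $\K$. Take a shortest path from a load bus to the cycle. One of the two buses, say $k$, is not its endpoint. The path and the rest of the cycle then lie in one loaded branch of $\{k\}$, and $k$ has two lines into that branch. This is a contradiction. A cycle through a line inside a cluster would contain two buses of $\K$, so such lines are bridges. It follows that a branch of the cluster is attached to just one of its buses $k$. It is then also a branch of $\{k\}$, which gives the last claim.
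\end{IEEEproof}

Start from an optimal point of $P(h)$ and treat the clusters one at a time.

For part (b), let storage be ideal and $\ell(\K)<\infty$. By Lemma \ref{lem:graph}, case (II) of Lemma \ref{lem:replace} applies to each cluster $C$, with the $\ell(C)$ lines to its loaded branches as exits. These end outside $\K$. So $\K$ is cleared, and each unit of capacity on $\K$ is replaced by at most $\ell(\K)$ units.

For part (a), let $m(\K)<\infty$. Let $C^+$ be the union of a cluster $C$ and its tree branches. All lines meeting $C^+$ are bridges, and exactly $\ell(C)+\nu(C)$ of them leave it. Apply case (I) of Lemma \ref{lem:replace} to $C^+$. Again the exits end outside $\K$, so $\K$ is cleared. Suppose an exit of $C^+$ ends in $C'^+$ for another cluster $C'$. Then $C$ lies in a tree branch of $C'$, and so $C^+$ has only one exit. Hence capacity that has been copied to two or more exits is never moved again. The final total is at most $m(\K)h$.

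\subsection{Proof of the lower bound in Theorem \ref{thm:factor}}\label{sec:lower}

In all examples, unspecified demands and generation capacities are zero. Unspecified line limits, and capacities called ample, are large enough for the solution that we exhibit.

\emph{Case 1: $\ell(\K)<\infty$.} Fix a cluster $C$ and write $\ell=\ell(C)$. Choose a bus $k\in C$, one load in each loaded branch, and an integer $M\ge\ec/\ed$. The lines from $C$ to loaded branches have limit $2$, and the other lines leaving $C$ have limit $0$. Generator $k$ has ample capacity and cost $[g-G]^+$, where $G:=2\ell-\alpha/M$.

The horizon has $\ell$ rounds of $M+1$ steps. Call the first step of each round a valley. Each chosen load demands $2$, except that the $j$th demands $1-\alpha/M$ in the $j$th valley. Total demand is thus $G-1$ in the valleys and $G+\alpha/M$ in the other steps.

A device of capacity $h:=1/\ec$ at $k$ can charge $1$ in each valley and discharge $\alpha/M$ in each other step. Then $g_k\equiv G$, so $p_*(h)=0$.

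Now take a feasible point of $\Pi^\K(h')$ and put $R(t):=\sum_ir_i(t)$. In the $j$th valley, no branch except the $j$th loaded one can have positive net charging, since the others have no spare line capacity. So $R(t)$ is at most $\ec$ times the capacity in that branch, and $\sum_{\rm valleys}R(t)\le\ec h'$. Summing \eqref{eq:energy} over all buses and times gives $\sum_{\rm other}R(t)\ge-\alpha\sum_{\rm valleys}R(t)$. Hence
\begin{equation}\label{eq:valley}
\pi_*^\K(h')\ge\sum_{\rm other}\big(\alpha/M+R(t)\big)\ge\alpha(\ell-h'/h)
\end{equation}
at an optimal point. So \eqref{eq:kappa} forces $\kappa\ge\ell$.

For the second case we need a fact about distribution factors. Part (b) is used in the Appendix.

\begin{lemma}\label{lem:ptdf}
Let $J$ be a branch of $\{v\}$ that is joined to $v$ by at least two lines. For each such line $e$ there are constants $\omega^e_i>0$, $i\in J$, such that the flow on $e$ toward $v$ equals $\sum_{i\in J}\omega^e_ix_i$, where $x_i=g_i-d_i-r_i$. Moreover:
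\begin{enumerate}[(a)]
\item for each $l\in J$ there are a line $e$ and a bus $i\in J$ with $\omega^e_i<\omega^e_l$;
\item for each $e$, the ratio $\max_i\omega^e_i/\min_i\omega^e_i$ can be made arbitrarily large by choosing the susceptances of the lines meeting $J$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Set $\theta_v=0$, and let $Y$ be the principal submatrix on $J$ of the Laplacian weighted by the susceptances. Then $Y\theta=x$ on $J$. The matrix $Y$ is a symmetric irreducible nonsingular M-matrix, so $Z:=Y^{-1}$ is symmetric with positive entries \cite[Ch.~6]{BP}. For $e=jv$ we get $\omega^e_i=B_{jv}Z_{ji}>0$. Conservation of power gives $\sum_e\omega_i^e=1$ for each $i$.

(a) If $\omega^{jv}$ were constant, then $Y\mathbf 1$ would be supported on $j$ alone. But $Y\mathbf 1$ is nonzero at every neighbor of $v$ in $J$. So $\omega_i^{jv}\ne\omega_l^{jv}$ for some $i$. Since $\sum_e\omega^e_i=\sum_e\omega^e_l$, some line has $\omega^e_i<\omega^e_l$.

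(b) Let $e=jv$. Give a second line $j'v$ susceptance $M$, and the other lines susceptance $1$. Then $1=(YZ)_{jj}\le nZ_{jj}$ and $MZ_{j'j}=\omega_j^{j'v}\le1$. Hence $\omega^e_j/\omega^e_{j'}\ge M/n$.
\end{IEEEproof}

\emph{Case 2: $\ell(\K)=\infty$.} Some $k\in\K$ has two lines into a branch $J$ of $\{k\}$ that contains a load $l$. Choose $e$ and $i$ by Lemma \ref{lem:ptdf}(a), and drop the superscript $e$. Give $e$ limit $1$, and give the lines from $k$ to its other branches limit $0$. Let $T=2$. The limit on $e$ implies
\begin{equation}\label{eq:loop}
\sum_{j\in J}\omega_j\big(d_j(t)+r_j(t)-g_j(t)\big)\le1 .
\end{equation}
By \eqref{eq:energy}, $r_j(1)\ge0$, and $r_j(1)=0$ implies $r_j(2)\ge0$. Generator $k$ has zero cost and a capacity $G$ specified below.

Suppose $i$ is a load. Take $d_l=(1/\omega_l,0)$, $d_i=(0,1/\omega_i)$ and $G=(1/\omega_i+\alpha/\omega_l)/(1+\alpha)$. Then $1/\omega_l<G<1/\omega_i$. A large device at $k$ can charge $G-1/\omega_l$ and then discharge $\alpha(G-1/\omega_l)=1/\omega_i-G$. So $P(h)$ is feasible for some $h$. In the restricted problem, \eqref{eq:loop} forces $r_j(1)=0$ throughout $J$. The demand $1/\omega_i>G$ at $t=2$ then cannot be met, whatever the budget.

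Suppose $i$ is a generator. Give it cost $c_i(g)=g$ and capacity $\overline g_i=1/(\omega_l-\omega_i)$. Take $d_l=(\overline g_i,1/\omega_l)$ and $G=1/((1+\alpha)\omega_l)$. Let $i$ serve the load at $t=1$ while $k$ stores its own output, and let $k$ serve the load at $t=2$. This gives $p_*(h)\le\overline g_i$ for some $h$. In the restricted problem, \eqref{eq:loop} forces $g_i(1)=\overline g_i$, and $r_j(1)=0$ throughout $J$. Then $g_i(2)\ge1/\omega_l-G>0$, so the cost exceeds $\overline g_i$ for every budget.

In both cases $\kappa(\K)=\infty$. This completes the proof of Theorem \ref{thm:factor}.

\subsection{Proof of Theorem \ref{thm:zero}}
Condition (ii) is equivalent to $m(\K)=1$. If $m(\K)=1$, each set $C^+$ is a pendant generator tree. Conversely, assume (ii). Then no bus of $\K$ lies on a cycle. Two pendant generator trees that overlap or are adjacent are nested, because each is one side of a bridge and neither contains a load. So each cluster lies inside one such tree. It then has one loaded branch and no loop branch.

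Now (ii) implies (i) by Theorem \ref{thm:factor}(a), and (i) clearly implies (iii). If (ii) fails, then $m(\K)=\infty$, or some cluster has $\ell(C)\ge2$ or $\nu(C)\ge1$. Theorem \ref{thm:worst} then gives $\kappa^*(\K)\ge2$.

\section{Discussion and extensions}\label{sec:disc}

\subsection{Savings at a fixed budget}
The budget factor also bounds the loss when no extra storage is bought.

\begin{proposition}
Let $\mu=m(\K)$, or let $\mu=\ell(\K)$ if storage is ideal. If $\mu$ and $p_*(0)$ are finite, then
\[
p_*(0)-\pi_*^\K(h)\ge\frac1\mu\big(p_*(0)-p_*(h)\big).
\]
The constant cannot be improved when $\mu=\ell(\K)$.
\end{proposition}
\begin{IEEEproof}
The function $\pi_*^\K$ is convex in the budget and $\pi_*^\K(0)=p_*(0)$. So
\[
\pi_*^\K(h)\le(1-1/\mu)\,p_*(0)+\pi_*^\K(\mu h)/\mu,
\]
and Theorem \ref{thm:factor} applies. The example in Case 1 of Section \ref{sec:lower} has $p_*(0)=\alpha\ell$ and $p_*(h)=0$, while $\pi_*^\K(h)\ge\alpha(\ell-1)$ by \eqref{eq:valley}.
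\end{IEEEproof}

For example, excluding the generator that feeds two loads in the three-bus network of \cite{TBH} always retains at least half of the savings. Their counterexample has optimal capacities $(4,0.5,0.5)$ and cost $842$. Lemma \ref{lem:replace} shows that the capacities $(0,4.5,4.5)$ do at least as well.

\subsection{The role of the technology}
Let generators $1,2,3$ form a triangle, attach a load to bus $3$, and take $\K=\{3\}$. Then $\ell(\K)=1$ and $m(\K)=\infty$. With ideal storage, bus $3$ never needs a device, although it has three lines and lies on a cycle. With ramp limits, no single factor compensates for its exclusion over all technologies and susceptances. So the formula in Theorem \ref{thm:factor}(b) does not extend to all technologies.

\subsection{On load buses}
No finite factor compensates for excluding a load bus $k$. Take $T=2$ and $d_k=(0,1+\alpha)$. Let one generator send one unit to $k$ in each step, and set every line limit equal to the magnitude of the resulting flow. With a large device at $k$, this serves the demand. All flows at $k$ point inward, so the limits of its lines sum to one. Without storage at $k$, the second demand cannot be met. Theorem \ref{thm:zero} therefore holds for arbitrary sets of buses.

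\section{Concluding remarks}\label{sec:concl}
We have identified the buses that never need storage, and the exact budget factor for excluding all generator buses. For arbitrary sets of generators, the factor is known exactly in radial networks and for ideal storage.

Two questions remain. First, we do not know where $\kappa^*(\K)$ lies in $[m(\K)-1,m(\K)]$ when every cluster attaining $m(\K)$ has two or more loop branches. Second, our examples with cycles use the assumption of \cite{TBH} that storage starts and ends empty. The factors for meshed networks may differ if the initial level can be chosen freely.

\appendices
\section{Proof of Theorem \ref{thm:worst}}

Theorem \ref{thm:factor} gives the upper bound and the bound $\kappa^*(\K)\ge\ell(\K)$. So we may assume $\ell(\K)<\infty$, and Lemma \ref{lem:graph} applies. Storage is lossless throughout this appendix, so $r_i(t)=s_i(t)-s_i(t-1)$.

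\subsection{A cycle that borrows line capacity}
Let $v$, $J$ and $e$ be as in Lemma \ref{lem:ptdf}, where $J$ has no load bus. Let $a$ and $z$ be buses of $J$ at which $\omega=\omega^e$ is smallest and largest, respectively. Put $\rho_i:=\omega_i/\omega_a-1\ge0$ and $\Lambda:=\rho_z$. By Lemma \ref{lem:ptdf}(b), we can make $\Lambda$ as large as we wish.

Let $a$ be the only bus of $J$ with generation capacity, and let this capacity be ample. Give $e$ the limit $\omega_aU$. We call this arrangement a \emph{borrower with rating $U$}. Its export to $v$ is $y:=g_a-\sum_{i\in J}r_i$, and the limit on $e$ reads
\begin{equation}\label{eq:borrow}
\Big|y(t)-\sum_{i\in J}\rho_ir_i(t)\Big|\le U .
\end{equation}
A very small device at $z$ thus lets $J$ export more than $U$ while it charges. The excess must be repaid later. Indeed, if all storage in $J$ is empty at time $t_1$, then summing \eqref{eq:borrow} gives
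\begin{equation}\label{eq:repay}
\sum_{t_0<t\le t_1}y(t)\le(t_1-t_0)\,U\qquad\text{for every }t_0<t_1 .
\end{equation}

If no bus of $\K$ is on a cycle, every loop branch $H$ of a cluster $C$ contains such a pair $v,J$. To see this, take a bus $v\in H$ on a cycle, as close to $C$ as possible. Let $J$ be the branch of $\{v\}$ that contains the rest of this cycle. The last line of a shortest path from $C$ to $v$ is a bridge, so $J\subset H$.

\subsection{A bus on a cycle, or one loop branch}
We treat two situations together.
\begin{enumerate}[(A)]
\item A bus $k$ of a cluster $C$ lies on a cycle. By Lemma \ref{lem:graph}, the rest of the cycle lies in a branch $H$ of $C$ without load. Take $v=k$ and $J=H$.
\item No bus of $\K$ lies on a cycle, and $H$ is a loop branch of a cluster $C$, attached at $k$. Take $v$ and $J$ inside $H$ as above.
\end{enumerate}
We show that $\kappa^*(\K)=\infty$ in (A), and that $\kappa^*(\K)\ge\ell+1$ in (B), where $\ell=\ell(C)$.

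For an integer $q\ge4$, put
\[
\ec=q^{-2},\quad\ed=1,\quad f=q^2+1,\quad G^-=\ell f-q^2,\quad G^+=\ell f-3q-1 .
\]
Note that $0<G^-\le G^+$. Make $J$ a borrower with rating $3q$, with $\Lambda\ge2q^2$ and $c_a(g)=g$. Generator $k$ has capacity $G^+$ and cost $[g-G^-]^+$. Lines from $C$ to loaded branches have limit $f$. In (B), the line from $k$ to $H$ has limit $3q+2$. Lines from $C$ to all other branches except $H$ have limit $0$.

Choose one load in each loaded branch. Each demands $f$, with two exceptions. In stage 2 below, the first load demands $f-2q-1$. In the first $q^2$ steps of stage $3+j$, for $j=1,\dots,\ell$, the $j$th load demands $0$. The table lists the stages in order, together with a schedule.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{stage}&\text{steps}&\text{total demand}&g_k&y&r_k&\Lambda r_z\\ \hline
1&q^2&\ell f&G^+&3q+2&1&2\\
2&q&\ell f-2q-1&G^+&q&0&-2q\\
3&q^2&\ell f&G^+&3q&-1&0\\
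3+j,\text{ first part}&q^2&(\ell-1)f&G^-&0&1&0\\
3+j,\text{ last step}&1&\ell f&G^-&0&-q^2&0
\end{array}
\]
In each row, the demand equals $g_k+y-r_k$, the bound \eqref{eq:borrow} holds, and $g_a=y+r_z\ge0$. The capacities $b_k=q^2$ and $b_z=2q^2/\Lambda$ suffice. So the schedule is feasible for $h:=q^2+1$.

Let $Q$ be the total demand over the horizon, which equals total generation. Every feasible point costs at least $Q-TG^-$, with equality exactly when $g_k(t)\ge G^-$ for all $t$. The schedule attains this bound.

Suppose $\pi_*^\K(h')\le p_*(h)$, and take an optimal restricted point. It has $g_k\ge G^-$ at all times. In each stage $3+j$ the average demand is $G^-$, so the total stored energy does not fall over that stage. It is zero at time $T$. Hence all storage is empty at the end of stage 3 and at the end of every later stage. Moreover, $g_k=G^-$ and $g_a=0$ in those later stages.

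The energy stored in a loaded branch cannot rise while its load demands $f$. So the loaded branches are empty after stage 1, and they hold at most $q\ec h'=h'/q$ after stage 2. The branches behind lines of limit zero never hold energy. During stage 3 the demand is $q^2(G^++3q+1)$. Generator $k$ supplies at most $q^2G^+$, and by \eqref{eq:repay}, $J$ supplies at most $3q^3$. So at least $q^2$ is stored outside $J$ when stage 3 begins. As $C$ has no storage,
\begin{equation}\label{eq:HJ}
\sum_{i\in H\setminus J}b_i\ge q^2-h'/q .
\end{equation}

In (A), the set $H\setminus J$ is empty. So $h'\ge q^3$, and letting $q\to\infty$ gives $\kappa^*(\K)=\infty$.

In (B), consider stage $3+j$. All loaded branches except the $j$th stay empty. In the last step, storage must supply $q^2$, and at most $3q+2$ of this comes from $H$. So the $j$th loaded branch has capacity at least $q^2-3q-2$. Adding these bounds to \eqref{eq:HJ} gives
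\[
(1+1/q)\,h'\ge(\ell+1)q^2-\ell(3q+2).
\]
Dividing by $h$ and letting $q\to\infty$ gives $\kappa^*(\K)\ge\ell+1$.

\subsection{Several loop branches}
It remains to prove $\kappa^*(\K)\ge\ell+\nu-1$, where $m(\K)<\infty$, $\ell=\ell(C)$ and $\nu=\nu(C)\ge2$. The idea is to make the loop branches fall short one after another, for ever shorter periods and at ever higher prices. Constants in $O(\cdot)$ depend only on $\ell$ and $\nu$.

For an integer $q\ge2$, put $N=\nu(\nu+2)$, $K=q^N$ and $\eta=2/q$, and
\[
L_j=q^{N-1-j}\ \ (0\le j\le\nu),\qquad U_j=q^{(\nu+2)j},\quad R_j=4\ell K/U_j\ \ (1\le j\le\nu).
\]
Take $\ec=1/L_0$ and $\ed=1/(2L_1)$. The network data are as follows.
\begin{itemize}
\item The loop branch $H_j$ is attached by a line of limit $U_j+1$. It contains a borrower $J_j$ with rating $U_j$, buses $v_j,a_j,z_j$, constant $\Lambda_j$ and export $y_j$. Generation at $a_j$ is free. Bus $v_j$ has ample capacity and cost $g/L_j$.
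\item Choose one load in each loaded branch. The first is the \emph{main} load, and its branch is attached by a line of limit $F:=\eta+\sum_j(U_j+1)$. The other $\ell-1$ loads are \emph{small}, with limits $2\eta$. Lines to tree branches have limit $0$.
\item One bus $k\in C$ has capacity $G+2\eta$ and cost $[g-G]^+/(K\eta)$, where $G:=2(\ell-1)\eta$.
\end{itemize}

In a \emph{normal} step, each chosen load demands the limit of its branch. The total is then $\sum_j(U_j+1)+G+\eta$. The horizon starts with an \emph{opening}, which has $K$ pairs of steps for each small load. In the first step of a pair, that load demands $0$ and the others demand their limits. The second step is normal. The opening is followed by stage $0$, pause $1$, stage $1$, \dots, pause $\nu$, stage $\nu$. Stage $j$ has $L_j$ normal steps. Pause $j$ has $R_j$ steps, in which the main load demands $U_j/2$ and the small loads demand $0$.

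\emph{An unrestricted schedule.} Branch $H_j$ operates as follows.
\begin{itemize}
\item Before pause $j$, in each step outside the pauses, $y_j=U_j+1$ and $z_j$ charges $1/\Lambda_j$. There are at most $2\ell K$ such steps.
\item In pause $j$, $y_j=U_j/2$ and $z_j$ empties at a constant rate. This rate is at most $U_j/(2\Lambda_j)$, so \eqref{eq:borrow} holds. In the other pauses, $H_j$ is idle.
\item In stages $j,\dots,\nu$, $y_j=U_j$. In the stages after stage $j$, bus $v_j$ also generates $1$.
\end{itemize}
Bus $k$ has a device of capacity $2L_1$, whose ramp limits are $\eta$ for charging and $1$ for discharging. In each pair of the opening, it charges and then discharges $\eta$, with $g_k=G$. In stage $0$ it stores $L_1+\dots+L_\nu\le2L_1$ at a constant rate, with $g_k\le G+2\eta$. In the later stages it discharges $1$ per step, with $g_k=G+\eta$. Bus $k$ is idle in the pauses.

Choose the $\Lambda_j\ge1$ so large that the devices at the buses $z_j$ need total capacity at most $1$. With $h:=2L_1+1$, we get
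\begin{equation}\label{eq:cheap}
p_*(h)\le\frac{4L_0}{K}+\sum_{j=1}^\nu\sum_{i>j}\frac{L_i}{L_j}=O(1/q).
\end{equation}

\emph{The restricted problem.} Take a feasible point of $\Pi^\K(h')$ with $h'\le(\ell+\nu)h$, so that $\ec h'=O(1/q)$. Let $\beta_0$ be the total capacity in the branches of the small loads, and let $\beta_j$ be the capacity in $H_j$.

First consider the opening. Let $X(t)$ be the total net charging in the loaded branches. In a normal step, $g_k-G\ge\eta+X(t)$. In the first step of a pair, $X(t)$ is at most $\ec$ times the capacity in the branch of that pair's load. The sum of $X$ over the opening is nonnegative. So generator $k$ costs at least
\begin{equation}\label{eq:small}
\frac{(\ell-1)K\eta-K\ec\beta_0}{K\eta}=\ell-1-\frac{\beta_0}{2L_1}.
\end{equation}

Next fix $j\ge1$ and consider stages $j,\dots,\nu$. They have $M_j:=L_j+\dots+L_\nu=L_j(1+O(1/q))$ steps in all. The main load's branch gains stored energy only in the pauses, for a total of at most $\ec h'\sum_iR_i=O(L_\nu/q)$. Bus $k$ and the branches of the small loads supply $O(1/q)$ per step. Each other loop branch supplies at most its line limit. Hence, over these stages, $H_j$ delivers at least
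\[
(U_j+1)M_j-O(L_j/q).
\]
On the other hand, apply \eqref{eq:repay} from the start of stage $j$ to time $T$, and use $y_j\ge-\ec h'$ in the later pauses. The sum of $y_j$ over stages $j,\dots,\nu$ is at most
\[
U_jM_j+(U_j+\ec h')\sum_{i>j}R_i=U_jM_j+O(q^{N-\nu-2})=U_jM_j+O(L_j/q).
\]
The storage in $H_j\setminus J_j$ supplies at most $\ed\beta_jM_j$ over these stages. The remainder is generated at $v_j$, at a cost of at least
\begin{equation}\label{eq:peak}
1-\frac{\beta_j}{2L_1}-O(1/q).
\end{equation}

Adding \eqref{eq:small} and the $\nu$ bounds \eqref{eq:peak}, we obtain
\[
\pi_*^\K(h')\ge\ell+\nu-1-\frac{h'}{2L_1}-O(1/q).
\]
By \eqref{eq:cheap}, the inequality $\pi_*^\K(h')\le p_*(h)$ requires $h'/h\ge\ell+\nu-1-O(1/q)$. Letting $q\to\infty$ completes the proof of Theorem \ref{thm:worst}.

\end{document}
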